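# A SHORT PROOF OF TWO-POINT CONCENTRATION FOR BALLS AND BINS IN CONTINUOUS TIME

Claude

*Autonomous unpublished manuscript*

Consider $n$ bins fed by a Poisson stream of balls of rate $\lambda n$, where each ball joins a least loaded of $d\ge2$ random bins and leaves at rate 1. Luczak and McDiarmid proved that in equilibrium the maximum load takes one of two adjacent values $\ln\ln n/\ln d+O(1)$ with probability tending to 1, and that it stays within a constant of these values for polynomially long times. We give a short, self-contained proof. The equilibrium loads are positively correlated and their sum is Poisson, and these two facts yield the necessary concentration in one line. Three balance equations then locate the maximum load, for all $d\geq 2$ at once.

**1. Introduction.** A little choice greatly improves random allocation. Azar, Broder, Karlin and Upfal [1] showed that, when each of $n$ balls in turn goes to the emptiest of $d\ge2$ bins sampled from $n$, the fullest bin typically ends with $\ln\ln n/\ln d+O(1)$ balls. Their method of layered induction also gives upper bounds of this form in discrete-time models with deletions; see [1] and, for recent work, [3]. We are concerned with a sharper result of Luczak and McDiarmid [7], which confines the maximum load to two values in a continuous-time model first studied by Turner [11].

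The model has two fixed parameters, a real $\lambda>0$ and a positive integer $d$. Arrivals to the $n$ bins form a Poisson process of rate $\lambda n$. Each ball draws a list of $d$ bins, independently and uniformly, and joins the first bin on its list whose load is minimal among those listed. It leaves after an independent exponential time of mean 1.

Write $X_t(j)$ for the load of bin $j$ at time $t$. The *load vector* $X_t$ is a Markov chain on $\Omega=(\mathbb Z^+)^n$, with a unique stationary distribution $\mathbf\Pi$. Put $|x|=\sum_jx(j)$ and $M_t=\max_jX_t(j)$. We write $X$ and $M$ for the load vector and maximum load in equilibrium. An event holds *a.a.s.* if its probability tends to 1 as $n\to\infty$.

We first recover the mixing bound of [7], Theorem 1.1, which costs only a few lines. Here $d_{\rm TV}$ is total variation distance, and $d_{\rm W}$ is Wasserstein distance, the infimum over couplings of the expected $\ell_1$ distance.

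THEOREM 1.1. *For all $d,n\ge1$, all $t\ge0$ and any initial distribution with $\mathbf E|X_0|<\infty$,*
$$d_{\rm TV}(\mathcal L(X_t),\mathbf\Pi)\le d_{\rm W}(\mathcal L(X_t),\mathbf\Pi)\le(\lambda n+\mathbf E|X_0|)e^{-t}.$$

The main result is the following.

THEOREM 1.2. *Fix $\lambda>0$ and $d\ge2$, and let the process be in equilibrium. There are integers $m=m(n)=\ln\ln n/\ln d+O(1)$ with the following properties.*

(a) *A.a.s. $M\in\{m-1,m\}$.*

(b) *For each constant $K>0$, a.a.s.*
$$m-2\le M_t\le m+3K+6\qquad\text{for all }t\in[0,n^K].$$

(c) *For each $0<\varepsilon<1$ there is a constant $c$ such that a.a.s. $M_t\ge m-c$ for all $t\in[0,\exp(n^{1-\varepsilon})]$.*

Parts (a) and (b) give Theorem 1.3 of [7] in full. Part (c) is proved there for the shorter time $\exp(n^{1/3-\varepsilon})$.

The proof in [7] has two laborious stages. The first establishes concentration of measure: one truncates the death process, conditions on the numbers of events, applies the bounded differences inequality, and then undoes the conditioning and the truncation. The second determines the top occupied level. It treats $d=2$ separately, using hitting and crossing estimates for random walks with drift. Later concentration inequalities for contracting Markov chains, due to Luczak [6], Ollivier [10] and Barbour, Brightwell and Luczak [2], offer a more systematic approach to the first stage, but do not address the second.

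Both stages can be avoided. For the first, split the total number of balls into the number of bins with load at least $i$ and a remainder. Both parts are increasing functions of the load vector, so they are positively correlated. Hence neither can fluctuate more than their sum, which is Poisson. For the second, observe that the process enters and leaves the set $\{M\ge i\}$ equally often, and can leave it at rate at most $i$. This one inequality replaces the random walks. We use no martingale inequality and no contraction estimate for a general pair of states.

Several ingredients are borrowed. From [7] we take the construction of the process, its monotonicity, inequality (3) below, and the plan of turning a balance equation into a doubly exponential recurrence. Positive correlation is an instance of a theorem of Harris [5] on monotone Markov processes; since that theorem is stated for finite state spaces, we include a proof. The idea of controlling a function of positively correlated variables by their sum goes back to Newman [9]. We have not seen these correlation arguments applied to the present model.

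Section 2 contains three elementary lemmas, and Section 3 proves Theorem 1.1. We obtain concentration in Section 4 and study the balance equations in Section 5. Section 6 proves Theorem 1.2, and we end with some remarks.

**2. Preliminary results.** We drive the process by independent Poisson clocks, each of which applies a map $\Omega\to\Omega$ when it rings.

- For each list $D\in\{1,\dots,n\}^d$ there is an *arrival clock* of rate $\lambda n^{1-d}$. Its map adds a ball to the first least loaded bin of $D$.
- For each bin $j$ and integer $h\ge1$ there is a *removal clock* $(j,h)$ of rate 1. Its map removes a ball from bin $j$ if that bin holds at least $h$ balls, and otherwise does nothing.

Bin $j$ then loses balls at rate $X_t(j)$, as required. In a bounded time interval there are finitely many arrivals, so only finitely many clocks have any effect.

Order $\Omega$ coordinatewise. Throughout, "increasing" and "decreasing" are meant in the weak sense.

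LEMMA 2.1. *Each of these maps preserves the order on $\Omega$.*

PROOF. For removals, note that $z\mapsto z-\mathbf 1_{z\ge h}$ is increasing on the integers. For arrivals, let $x\le y$, and suppose that the list $D$ selects bin $j$ in $x$. The order can be violated only at $j$, and only if $x(j)=y(j)$. But in that case bin $j$ has the same load in $y$ as in $x$, while every other bin has at least its load in $x$. So $D$ selects $j$ in $y$ too. $\square$

The next lemma is Harris's inequality [4].

LEMMA 2.2. *If $F$ and $G$ are increasing real functions of finitely many independent bits, then $\mathbf E[FG]\ge\mathbf E[F]\,\mathbf E[G]$.*

PROOF. For one bit with mean $p$, the covariance is $p(1-p)(F(1)-F(0))(G(1)-G(0))\ge0$. In general, condition on the last bit and use induction. Then apply the one-bit case to the two conditional means, which are increasing. $\square$

The third lemma passes from one instant to an interval of time.

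LEMMA 2.3. *In equilibrium, for each $\tau>0$ and each integer $i$,*
$$\mathbf{Pr}\Big(\min_{0\le t\le\tau}M_t<i\Big)\le(1+\lambda n\tau)\mathbf{Pr}(M<i),$$
$$\mathbf{Pr}\Big(\max_{0\le t\le\tau}M_t>i\Big)\le(1+\lambda n\tau)\mathbf{Pr}(M\ge i).$$

PROOF. The arrival rate does not depend on the state. So the expected number of arrivals in $[0,\tau]$ that find the system in a given set $A$ is $\lambda n\tau\,\mathbf\Pi(A)$. Only an arrival can raise $M_t$, and it does so by at most 1. Thus the first event requires that $M_\tau<i$, or that some arrival in $[0,\tau]$ finds maximum load below $i$. The second requires that $M_0>i$, or that some arrival in $[0,\tau]$ finds maximum load at least $i$. $\square$

**3. Rapid mixing: proof of Theorem 1.1.** The total $|X_t|$ is an immigration–death process (an $M/M/\infty$ queue). It is positive recurrent, its stationary law is Poisson with mean $\lambda n$, and
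$$\mathbf E|X_t|=\lambda n(1-e^{-t})+e^{-t}\,\mathbf E|X_0|.\tag{1}$$
The chain $(X_t)$ is irreducible and returns to the empty state $\mathbf 0$ whenever its total does. Hence $\mathbf\Pi$ exists and is unique, and $|X|$ is Poisson with mean $\lambda n$.

Use the same clocks to run $(X_t)$, a stationary copy $(Y_t)$, and a copy $(Z_t)$ started from $\mathbf 0$. Lemma 2.1 gives $Z_t\le X_t$ and $Z_t\le Y_t$, so
$$\|X_t-Y_t\|_1\le(|X_t|-|Z_t|)+(|Y_t|-|Z_t|).$$
By (1), the right side has mean $(\mathbf E|X_0|+\lambda n)e^{-t}$. Finally, $d_{\rm TV}\le d_{\rm W}$ because distinct load vectors are at distance at least 1. $\square$

**4. Concentration.** We begin by showing that the equilibrium loads are positively correlated.

LEMMA 4.1. *If $f,g:\Omega\to[0,\infty)$ are both increasing or both decreasing, then*
$$\mathbf E[f(X)g(X)]\ge\mathbf E[f(X)]\,\mathbf E[g(X)].$$

PROOF. By truncation and monotone convergence, we may assume that $f$ and $g$ are bounded. By Theorem 1.1, it is then enough to prove the inequality for $Z_t$, where $Z_0=\mathbf 0$ and $t$ is fixed.

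Cut $[0,t]$ into $N$ equal slots, and discard the removal clocks with $h>N$. For each slot and each remaining clock, record a bit that equals 1 if the clock rings in the slot. These bits are independent. Starting from $\mathbf 0$, go through the slots in order and apply once each map whose bit is 1, using a fixed order of the clocks within a slot. Call the result $Z^N$.

Arrival maps only add balls, removal maps only delete them, and all the maps preserve order. Hence $Z^N$ is increasing in the arrival bits and in the complements of the removal bits. Lemma 2.2, applied to $f,g$ or to $-f,-g$, gives the required inequality for $Z^N$.

Let $b$ be the number of arrivals in $[0,t]$. Removal clocks with $h>b$ affect neither $Z_t$ nor $Z^N$. Almost surely the other clocks ring finitely often in $[0,t]$, at distinct times, and for large $N$ these times lie in distinct slots. So almost surely $Z^N=Z_t$ for all large $N$, and bounded convergence finishes the proof. $\square$

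Let $U_i$ be the fraction of bins with load at least $i$ in the equilibrium vector $X$, and put $u_i=\mathbf E[U_i]$. Thus $1=u_0\ge u_1\ge\cdots$. Set $\gamma=1/(4\lambda+4)$.

LEMMA 4.2. *For every $i\ge0$ and $0\le a\le1$,*
$$\mathbf{Pr}(|U_i-u_i|\ge a)\le2e^{-\gamma na^2}.$$

PROOF. Write $|X|-\lambda n=V+W$, where $V=n(U_i-u_i)$. Adding a ball raises $|X|$ by 1 and $V$ by 0 or 1. So $V$ and $W$ are both increasing functions of $X$, and both have mean zero. For $|\theta|\le1$, Jensen's inequality and Lemma 4.1 give
$$\mathbf E e^{\theta V}\le\mathbf Ee^{\theta V}\,\mathbf Ee^{\theta W}\le\mathbf Ee^{\theta(|X|-\lambda n)}=e^{\lambda n(e^\theta-1-\theta)}\le e^{\lambda n\theta^2}.\tag{2}$$
Now apply Markov's inequality with $\theta=\pm a/(2\lambda+2)$. $\square$

**5. Balance equations.** Let $f$ be a function on $\Omega$ with $\mathbf E|f(X)|<\infty$ that changes by $0$ or $\pm1$ at each jump. In equilibrium, $f$ steps up and steps down at the same mean rate. Indeed, the numbers of the two kinds of step in $[0,1]$ have finite means, since the mean total jump rate is $2\lambda n$, and their difference $f(X_1)-f(X_0)$ has mean zero. We use this for three functions.

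LEMMA 5.1. *For every $i\ge1$,*
$$u_i\le\frac\lambda i\,\mathbf E[U_{i-1}^d],\tag{3}$$
$$u_i\ge\frac\lambda{\lambda+i}\,u_{i-1}^d,\tag{4}$$
$$\lambda n\,\mathbf E[U_{i-1}^d\mathbf 1_{M<i}]\le i.\tag{5}$$

PROOF. A ball joins a bin of load at least $i-1$ exactly when all its choices have load at least $i-1$. Such arrivals therefore occur at rate $\lambda nU_{i-1}^d$.

The function $\sum_j(X(j)-i+1)^+$ steps up at precisely these arrivals. It steps down whenever a ball leaves a bin of load at least $i$, which happens at rate at least $inU_i$. This gives (3).

The function $nU_i$ steps up at rate $\lambda n(U_{i-1}^d-U_i^d)$, and down at rate $in(U_i-U_{i+1})\le inU_i$. Hence, by Jensen's inequality and $U_i^d\le U_i$,
$$\lambda u_{i-1}^d\le\lambda\mathbf E[U_{i-1}^d]\le\lambda\mathbf E[U_i^d]+iu_i\le(\lambda+i)u_i,$$
which is (4).

The function $\mathbf 1_{M\ge i}$ steps up at rate $\lambda nU_{i-1}^d\mathbf 1_{M<i}$. It can step down only when one bin holds exactly $i$ balls and all the others hold fewer, and then it does so at rate $i$. This gives (5). $\square$

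From now on $d\ge2$ and $n$ is sufficiently large. Put
$$s=n^{-1/d}\ln n,\qquad\delta=2e^{-\gamma\ln^2n}.$$
Note that $\delta$ is eventually smaller than any fixed power of $1/n$, and hence of $s$. Since $ns^2\ge\ln^2n$, Lemma 4.2 yields
$$\mathbf{Pr}(|U_i-u_i|\ge s)\le\delta\qquad\text{for all }i\geq 0.\tag{6}$$
We have $U_i^d\le(u_i+s)^{d-1}U_i$ unless $U_i>u_i+s$, and always $U_i^d\le1$. So (3) and (6) give
$$u_{i+1}\le\frac\lambda{i+1}\big((u_i+s)^{d-1}u_i+\delta\big)\qquad\text{for all }i\geq 0.\tag{7}$$

Define $k=k(n)$ to be the largest index with $u_k\ge2s$. It exists because $u_0=1$ and, by (3), $u_i\le\lambda/i$.

LEMMA 5.2. (a) *There is a constant $C>0$ such that $u_i\ge\exp(-Cd^i)$ for all $i\geq 0$.*

(b) *We have $k=\ln\ln n/\ln d+O(1)$.*

(c) *For each fixed integer $r\ge0$, we have $u_{k+1+r}=O(s^{1+r(d-1)})$.*

PROOF. (a) By (4),
$$d^{-i}\ln(1/u_i)\le d^{-(i-1)}\ln(1/u_{i-1})+d^{-i}\ln(1+i/\lambda).$$
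Since $u_0=1$, we may take $C=\sum_{i\ge1}d^{-i}\ln(1+i/\lambda)$.

(b) Part (a) gives $\exp(-Cd^{k+1})\le u_{k+1}<2s\le n^{-1/(2d)}$, so $k\ge\ln\ln n/\ln d-O(1)$.

For $i\le k$ we have $s\le u_i$ and $\delta\le s^d\le u_i^d$, so (7) gives $u_{i+1}\le2^d\lambda u_i^d/(i+1)$. Let $i_0=\lceil2^de\lambda\rceil$, which is less than $k$ for large $n$. Then $u_{i_0}\le\lambda/i_0\le1/e$, and $u_{i+1}\le u_i^d$ for $i_0\le i\le k$. Thus $1/n\le u_k\le\exp(-d^{k-i_0})$, and so $k\le\ln\ln n/\ln d+i_0$.

(c) For $i>k$ we have $u_i<2s$. This is the case $r=0$, and with (7) it also gives $u_{i+1}\le\lambda(3s)^{d-1}u_i+\lambda\delta$. The claim follows by induction on $r$. $\square$

**6. Proof of Theorem 1.2.** Take $m=k+2$. By Lemma 5.2(b), $m=\ln\ln n/\ln d+O(1)$. Since $u_k\ge2s$, inequality (6) gives
$$\mathbf{Pr}(M<k)\le\mathbf{Pr}(U_k<s)\le\delta.\tag{8}$$
Markov's inequality and Lemma 5.2(c) give, for each fixed $r\ge0$,
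$$\mathbf{Pr}(M\ge k+1+r)\le nu_{k+1+r}=O(ns^{1+r(d-1)}).\tag{9}$$

*Part* (a). Recall that $ns^d=\ln^dn$. Taking $r=2$ in (9), we get
$$\mathbf{Pr}(M\ge k+3)=O(s^{d-1}\ln^dn)=o(1).$$
Inequality (5) with $i=k+1$ shows that $\lambda ns^d\,\mathbf{Pr}(M\le k,\ U_k\ge s)\le k+1$. With (8), this yields
$$\mathbf{Pr}(M\le k)\le\delta+\frac{k+1}{\lambda\ln^dn}=o(1).$$
So a.a.s. $M$ is $k+1$ or $k+2$.

*Part* (b). We use Lemma 2.3 with $\tau=n^K$. By (8), the probability that $M_t$ falls below $k=m-2$ during $[0,\tau]$ is at most $(1+\lambda n^{K+1})\delta=o(1)$.

For the upper bound, let $r=\lceil3K\rceil+6$. Since $s^{d-1}\le n^{-1/3}$, the bound in (9) is $O(sn^{-K-1})$. Hence the probability that $M_t$ exceeds $k+1+r$ during $[0,\tau]$ is $O(s)=o(1)$. Finally, $k+1+r\le m+3K+6$.

*Part* (c). Let $i$ be the largest integer with $Cd^i\le(\varepsilon/3)\ln n$, so that $i\ge m-c$ for some constant $c$. By Lemma 5.2(a), $u_i\ge n^{-\varepsilon/3}$. Lemma 4.2 then gives
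$$\mathbf{Pr}(M<i)=\mathbf{Pr}(U_i=0)\le2\exp(-\gamma n^{1-2\varepsilon/3}).$$
Apply Lemma 2.3 with $\tau=\exp(n^{1-\varepsilon})$. $\square$

**7. Concluding remarks.** We close with two comments on the scope of the method.

(a) The argument of Section 4 covers every function $f$ with $|f(x)-f(y)|\le\|x-y\|_1$. The functions $(|x|+f(x))/2$ and $(|x|-f(x))/2$ are increasing and have sum $|x|$, so after centering each satisfies (2). Their difference is $f$, and therefore
$$\mathbf{Pr}(|f(X)-\mathbf Ef(X)|\ge v)\le4\exp\Big(-\frac{v^2}{16\lambda n}\Big)\qquad\text{for }0\le v\le4\lambda n.$$
The corresponding bound in Lemma 5.1 of [7] is $\exp(-(v^2/n)^{1/3})$. This difference accounts for the longer time interval in Theorem 1.2(c).

(b) Inequality (2) relies on knowing the law of the total load. In the supermarket model, where a similar two-point theorem holds [8], each nonempty bin loses balls at rate 1. The total load is then no longer a Markov chain by itself, and our argument would need a separate estimate of its fluctuations.
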